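\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ch}{\mathbf{H}^2_{\C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title[Two 3-manifold groups with the same discrete image]{On two 3-manifold groups with the same discrete image in $PU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deraux's theorem that two representations in the
Falbel--Koseleff--Rouillier census, one for \texttt{m009} and one for
\texttt{m015}, have conjugate discrete images in $PU(2,1)$, so that they cannot
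both be spherical CR uniformizations. In place of the Poincar\'e polyhedron
theorem and the study of bisector intersections, we use two elementary
inequalities and a shortest path in a coset graph.
\end{abstract}

\maketitle

\section{Introduction}

It is not known which hyperbolic 3-manifolds appear at infinity of complex
hyperbolic orbifolds. The first examples are due to Schwartz (see~\cite{S}).
Others were found by Deraux and Falbel~\cite{DF} and by Parker and
Will~\cite{PW}. A natural source of candidates is the census of Falbel, Koseleff
and Rouillier~\cite{FKR}, which tabulates the boundary unipotent representations
of the fundamental groups of small cusped manifolds.

\begin{dfn}
Let $\Gamma\subset PU(2,1)$ be a discrete group whose fixed points in $\ch$ are
isolated. Its \emph{domain of discontinuity} $\Omega_\Gamma$ is the largest open
subset of $\partial_\infty\ch$ on which it acts properly, and its \emph{manifold
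at infinity} is $\Gamma\backslash\Omega_\Gamma$. A representation of $\pi_1(M)$
onto $\Gamma$ is a \emph{spherical CR uniformization} of $M$ if that manifold is
homeomorphic to $M$.
\end{dfn}

Falbel asked the following.

\medskip
\noindent{\bf Question:} Suppose that a representation of the fundamental group
of a cusped hyperbolic 3-manifold $M$ into $PU(2,1)$ has discrete image, and
sends each peripheral subgroup onto a cyclic group generated by a unipotent
element. Must it be a uniformization of $M$?
\medskip

Deraux~\cite{D} answered this by comparing the manifolds $M_9=\texttt{m009}$ and
$M_{15}=\texttt{m015}$. We use his labels for the census representations.

\begin{thm}[Deraux]\label{thm:main}
The groups $\rho_{4\_3}(\pi_1(M_9))$ and $\rho_{3\_3}(\pi_1(M_{15}))$ are
conjugate in $PU(2,1)$. They are discrete, their fixed points in $\ch$ are
isolated, and their domains of discontinuity are non-empty. Both
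representations have cyclic unipotent boundary holonomy, and the answer to the
Question is negative.
\end{thm}

The common image is the even subgroup $\Gamma$ of the $(3,3,5;\infty)$ triangle
group, and the hard part of the theorem is the geometry of $\Gamma$. In~\cite{D}
this is obtained from a Ford domain with ten orbits of faces, whose
combinatorics is certified by computer. Parker, Wang and Xie~\cite{PWX} proved
discreteness by hand for the $(3,3,n)$ triangle groups, by working out the
intersections of the bisectors that bound a Dirichlet domain. Both proofs then
apply the Poincar\'e polyhedron theorem.

We keep the center $o$ of that Dirichlet domain, but we never determine a face.
The orbit of $o$ is indexed by the vertices of a graph, and each point $z$ of
the closed ball defines a function $|\ip{z}{go}|^2$ on these vertices. One sum
of squares identity and one use of the Cauchy--Schwarz inequality show that this
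function is convex along suitably chosen shortest paths. So a strict local
minimum is a strict global minimum, and the geometric assertions follow at once.
The argument also gives the presentation of $\Gamma$, and it recovers the
discreteness theorem of~\cite{PWX} for all $n$ (Remark~\ref{rmk:n}).

The two inequalities can be seen as quantitative substitutes for the
intersection properties of bisectors in~\cite{PWX} and~\cite{PW}. Choosing a
path that cannot be lowered is the classical idea of peak reduction, which goes
back to Whitehead~\cite{W}. Sums of squares also appear in the recent proof of
the Goldman--Parker conjecture by Gongopadhyay and Pratoussevitch~\cite{GP},
which is a ping-pong argument for a free product.

The homomorphisms onto $\Gamma$ in section~\ref{sec:census} are Deraux's,
written in generators that make them easy to check; Alexandre~\cite{Al} has
since found many more. We use the same two pieces of tabulated data
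as~\cite{D}: the SnapPy presentations of the two groups, and the census itself,
which serves only to attach the labels. We do not need the fact that the
manifold at infinity of $\Gamma$ is $M_9$. This is announced without a detailed
proof in~\cite{D}, and follows from the work of Acosta~\cite{Ac}.

\section{The $(3,3,5;\infty)$ triangle group}\label{sec:triangle}

Let $\phi=2\cos(\pi/5)$, so that $\phi^2=\phi+1$. Fix $\tau\in\C$ with
$$
|\tau|=\phi,\qquad \tau+\bar\tau=2-\phi,
$$
and put $\theta=1+\tau$. Then $\re\tau>0$ and $|\theta|=2$. Give $\C^3$ the
Hermitian form, linear in the first variable, whose Gram matrix in a basis
$v_1,v_2,v_3$ is
$$
\bigl(\ip{v_i}{v_j}\bigr)=
\begin{pmatrix}2&-1&-\tau\\-1&2&-1\\-\bar\tau&-1&2\end{pmatrix}.
$$
The determinant is $-\phi$, and any two of the $v_j$ span a positive definite
plane, so the signature is $(2,1)$. The negative lines form $\ch$. Together with
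the null lines they form the \emph{closed ball}. The reflections
$s_j(z)=z-\ip{z}{v_j}v_j$ have matrices
$$
s_1=\begin{pmatrix}-1&1&\bar\tau\\0&1&0\\0&0&1\end{pmatrix},\quad
s_2=\begin{pmatrix}1&0&0\\1&-1&1\\0&0&1\end{pmatrix},\quad
s_3=\begin{pmatrix}1&0&0\\0&1&0\\\tau&1&-1\end{pmatrix}.
$$

\begin{dfn}
We write $\Gamma$ for the subgroup of $PU(2,1)$ generated by $x=s_1s_2$ and
$y=s_2s_3$.
\end{dfn}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The matrices $x$, $y$, $xy$ have orders $3$, $3$, $5$. Each non-trivial
power of one of them fixes exactly one point of the closed ball, and this point
is in $\ch$.
\item The element $yxy=s_2s_3s_1s_3$ is unipotent and non-trivial. It fixes the
null vector $q=2v_2+\bar\theta\,s_3v_1$.
\item The antilinear map $J$ that fixes $v_2$ and exchanges $v_1$ and $v_3$
induces an antiholomorphic isometry normalizing $\Gamma$.
\end{enumerate}
\end{lem}

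\begin{proof}
Let $v,v'$ be independent vectors with $\ip vv=\ip{v'}{v'}=2$. The product of
the two corresponding reflections acts on their span with determinant $1$ and
trace $|\ip{v}{v'}|^2-2$, and it acts trivially on the quotient.

For $x$, $y$ and $xy=s_1s_3$, the span is positive definite and the eigenvalues
on it are $e^{\pm2\pi i/k}$, with $k=3,3,5$. The orthogonal line is negative and
has eigenvalue $1$. This gives (1).

For (2), take $v=v_2$ and $v'=s_3v_1=v_1+\tau v_3$. Then $\ip{v'}{v}=-\theta$,
so all eigenvalues are $1$, and $q$ is orthogonal to both $v$ and $v'$.

Finally, $J$ conjugates the form, commutes with $s_2$, and exchanges $s_1$ and
$s_3$.
\end{proof}

\section{Triangle quotients of census manifolds}\label{sec:census}

We write $[g,h]=ghg^{-1}h^{-1}$. The presentations and the peripheral generators
$\mu,\lambda$ below come from SnapPy, and are reproduced in~\cite[\S4]{D}. For
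$M_{15}$ we have conjugated the peripheral subgroup by $b$ and inverted its
first generator.

\begin{thm}\label{thm:onto}
Each of $\pi_1(M_9)$ and $\pi_1(M_{15})$ has a homomorphism onto $\Gamma$ that
maps a peripheral subgroup onto $\langle yxy\rangle$.
\end{thm}

\begin{proof}
{\bf The case of \texttt{m009}.} Here
$$
\pi_1(M_9)=\langle\, a,d\mid a^2[a,d][a,d^{-1}]\,\rangle,\qquad
\mu=[d^{-1},a]d,\qquad \lambda=d^{-1}a[a,d^{-1}]a^{-1}.
$$
The elements $u=ad^{-1}$ and $w=ua$ form another basis of the free group on
$a,d$, with $a=u^{-1}w$. Substituting $d=u^{-1}a$ and conjugating the relator by
$a$, we get
$$
a^5w^{-2}u^3w^{-1}=1,\qquad \mu=a^{-1}wu^{-3}w,\qquad \lambda=a^{-1}wuw^{-1}.
$$
Send $u\mapsto x$ and $w\mapsto y^{-1}$. Then $a\mapsto(yx)^{-1}$, which has
order $5$, so the relator goes to $y^3=1$. Moreover $\mu\mapsto yxy$ and
$\lambda\mapsto yxy^{-1}xy=(yxy)^2$.

\medskip
\noindent{\bf The case of \texttt{m015}.} Here
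$$
\pi_1(M_{15})=\langle\, a,b\mid b=ab^2a^{-1}[b^{-2},a^{-1}]\,\rangle,\qquad
\mu=a,\qquad \lambda=b^{-2}a^{-1}b^3a^{-1}b^{-2}.
$$
In terms of $b$ and $w=ab^2$, this reads
$$
b^3=wb^2w^{-2}b^2w,\qquad \mu=wb^{-2},\qquad \lambda=w^{-1}b^5w^{-1}b^{-2}.
$$
Send $w\mapsto y$ and $b\mapsto(xy)^2$. Then $b^3\mapsto xy$ and
$b^2\mapsto(xy)^{-1}$, so $wb^2$ and $w^{-2}b^2$ both go to $x^{-1}$. The
relation becomes $xy=x^{-2}y$, which holds. Both $\mu$ and $\lambda$ go to
$yxy$. The image contains $y$ and $xy$, so it is $\Gamma$.
\end{proof}

The symbols $\rho_{4\_3}$ and $\rho_{3\_3}$ name entries of a computer-generated
table, so the table has to be consulted once. We quote the census~\cite{FKR} in
the form in which it is used in~\cite[\S4]{D}.

\medskip
\noindent{\bf (FKR)} \emph{The census lists, up to conjugacy, the irreducible
boundary unipotent representations of $\pi_1(M_9)$ and $\pi_1(M_{15})$ in
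$PU(2,1)$. Each has a field, generated by the cross ratios of the flags at the
vertices of its tetrahedra. Up to complex conjugation, $\rho_{4\_3}$ is the only
entry for $M_9$ whose field has degree $4$, and $\rho_{3\_3}$ is the only entry
for $M_{15}$ with that same field.}

\begin{prop}\label{prop:labels}
Up to conjugacy and complex conjugation, the representations of
Theorem~\ref{thm:onto} are $\rho_{4\_3}$ and $\rho_{3\_3}$. The images of
$\rho_{4\_3}$ and $\rho_{3\_3}$ are conjugate to $\Gamma$ in $PU(2,1)$.
\end{prop}

\begin{proof}
The matrix $C=s_1s_3s_2$ has determinant $-1$ and trace $\phi+\bar\tau$, and
$[x,y]=C^2$. Hence
$$
\tr[x,y]=(\phi+\bar\tau)^2+2(\phi+\tau)=4+\phi\bar\tau .
$$
This is not real, so $1$ is not an eigenvalue of $[x,y]\in SU(2,1)$. Therefore
$\Gamma$ is irreducible.

Let $L$ be the cross ratio field of either representation, and let
$K=\Q(\phi,\tau)$, which has degree $4$. The flags are $\Gamma$-translates of
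$(q,q^\perp)$. They are defined over $K$, so $L\subset K$. Conversely, the
holonomy matrices are rational functions of the cross ratios~\cite{FKR}, so
$\Gamma$ is conjugate into $PGL_3(L)$. Thus $L$ contains the projective
invariants $\tr[x,y]$ and $\tr(xy)\tr((xy)^{-1})=\phi^2$, and $L=K$.

Now (FKR) gives the first claim. By Lemma~\ref{lem:basic}(3), complex
conjugation does not change the $PU(2,1)$-conjugacy class of $\Gamma$, which
gives the second.
\end{proof}

\begin{rmk}
The census is computed from generic configurations of flags on a fixed
triangulation. The first sentence of (FKR) is the reading of it adopted
in~\cite{D} and~\cite{Al}, and we have not recomputed it. For these two
manifolds, the match with the census entries is also confirmed by exact
computation in~\cite{Al}. Only the two labels depend on (FKR). In particular,
the answer to the Question does not.
\end{rmk}

\section{Convexity on the coset graph}\label{sec:graph}

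Let $W$ be the \emph{abstract} Coxeter group
$$
W=\langle\, s_1,s_2,s_3\mid s_1^2,\ s_2^2,\ s_3^2,\ (s_1s_2)^3,\ (s_2s_3)^3,\
(s_1s_3)^5\,\rangle .
$$
By Lemma~\ref{lem:basic}, it acts on $\C^3$ through the matrices of the same
names. Let $D=\langle s_1,s_3\rangle$, a dihedral group of order $10$.

The \emph{coset graph} has vertex set $W/D$, and an edge between $gD$ and
$gs_2D$ for every $g\in W$. It is connected, $W$ acts transitively on its
oriented edges, and the neighbors of $D$ are the vertices $hs_2D$ with $h\in D$.
For $j=1,3$, the element $s_2$ fixes $s_js_2D$, because $s_2s_js_2=s_js_2s_j$.
It also exchanges $D$ and $s_2D$. Hence
\begin{equation}\label{eq:adj}
s_1s_2D\text{ and }s_3s_2D\text{ are each adjacent to both }D\text{ and }s_2D.
\end{equation}

Define $o\in\C^3$ by $\ip{o}{v_1}=\ip{o}{v_3}=0$ and $\ip{o}{v_2}=-1$. Then $D$
fixes $o$, and $hs_2o=o+hv_2$ for $h\in D$. By Cramer's rule,
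$$
\ip oo=-\kappa,\qquad \kappa=(4-\phi^2)/\phi\in(0,1).
$$
From now on, $z$ denotes a non-zero vector with $\ip zz\le0$. We set
$$
f_z(gD)=|\ip{z}{go}|^2 ,
$$
so that $f_{gz}(gA)=f_z(A)$ for every $g\in W$ and every vertex $A$.

\subsection{Two inequalities}

\begin{lem}\label{lem:rhombus}
$f_z(s_1s_2D)+f_z(s_3s_2D)\ \ge\ f_z(D)+f_z(s_2D)$.
\end{lem}

\begin{proof}
Write $z=z_1v_1+z_2v_2+z_3v_3$. The four vertices, in the order of the
statement, correspond to the vectors $o+v_2+v_1$, $o+v_2+v_3$, $o$ and $o+v_2$.
The products of $z$ with these vectors are
$$
z_1-\bar\theta z_3,\qquad z_3-\theta z_1,\qquad -z_2,\qquad z_2-z_1-z_3 .
$$
Put $N=|z_1|^2+|z_3|^2$ and $R=\re(\theta z_1\bar z_3)$. Since $|\theta|=2$, the
left side of the inequality is $5N-4R$. Since
$$
\ip zz=2N+2|z_2|^2-2\re(z_2\bar z_1+z_2\bar z_3+\tau z_1\bar z_3),
$$
the right side is $\ip zz-N+2R$. The difference is
\[
6(N-R)-\ip zz=6\,\bigl|z_3-\tfrac12\theta z_1\bigr|^2-\ip zz\ \ge\ 0.\qedhere
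\]
\end{proof}

\begin{lem}\label{lem:far}
If $h\in D$ has length at least $3$ in $s_1,s_3$, then
$f_z(s_2D)+f_z(hs_2D)\ge 2f_z(D)$.
\end{lem}

\begin{proof}
Write $hv_2=v_2+\alpha v_1+\beta v_3$. Applying $s_1$ replaces $\alpha$ by
$1-\alpha+\bar\tau\beta$, and applying $s_3$ replaces $\beta$ by
$1-\beta+\tau\alpha$. This gives
$$
\begin{array}{c|ccccc}
h&s_1&s_3s_1&s_1s_3s_1&(s_3s_1)^2&s_1(s_3s_1)^2\\ \hline
\alpha&1&1&\phi^2+\bar\tau&\phi^2+\bar\tau&\phi^2+\phi\bar\tau\\
\beta&0&1+\tau&1+\tau&\phi^2+\phi\tau&\phi^2+\phi\tau
\end{array}
$$
So $\re(\alpha+\beta)$ equals $4$ in length $3$, and exceeds $2\phi^2>4$ in
lengths $4$ and $5$. The symmetry $J$ gives the same values for words ending in
$s_3$. Thus $p=v_2+hv_2$ satisfies
$$
\ip pp=8-2\re(\alpha+\beta)\le0,\qquad \ip po=-2 .
$$

After scaling $z$, we can write $z=o+z'$ and $p=\frac2\kappa(o+p')$, with
$z',p'$ in the positive definite plane $o^\perp$. Both $\ip{z'}{z'}$ and
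$\ip{p'}{p'}$ are at most $\kappa$, so $\re\ip zp\le0$ by the Cauchy--Schwarz
inequality. Since $s_2o+hs_2o=2o+p$, we get
$$
|\ip{z}{s_2o}|+|\ip{z}{hs_2o}|\ \ge\ -\re\ip{z}{2o+p}\ \ge\ 2\kappa=2|\ip zo| .
$$
The lemma follows by convexity of $t\mapsto t^2$.
\end{proof}

\subsection{Discreteness}

Let $U$ be the set of points $[z]$ of the closed ball such that $f_z(A)>f_z(D)$
for every neighbor $A$ of $D$. It is $D$-invariant and open in the closed ball.

\begin{prop}\label{prop:min}
If $[z]\in U$, then $f_z(A)>f_z(D)$ for every vertex $A\ne D$.
\end{prop}

\begin{proof}
Among the shortest paths $A_0,\dots,A_k$ from $D$ to $A$, choose one for which
$\sum f_z(A_i)$ is least. We claim that
\begin{equation}\label{eq:convex}
f_z(A_{i-1})+f_z(A_{i+1})\ge2f_z(A_i)\qquad(0<i<k).
\end{equation}
This suffices: the increments of $f_z$ along the path are then non-decreasing,
and the first one is positive.

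To prove~\eqref{eq:convex}, we may apply the same element of $W$ to the path and
to $z$. So assume that $A_{i-1}=s_2D$, $A_i=D$ and $A_{i+1}=hs_2D$, with
$h\in D$.

If $h$ has length $0$ or $1$, then $A_{i-1}$ and $A_{i+1}$ are equal or
adjacent, by~\eqref{eq:adj}. This cannot happen on a shortest path. If $h$ has
length at least $3$, then \eqref{eq:convex} is Lemma~\ref{lem:far}.

If $h$ has length $2$, apply its first letter to the path and to $z$. Now
$A_i=D$ and $\{A_{i-1},A_{i+1}\}=\{s_1s_2D,s_3s_2D\}$. By~\eqref{eq:adj},
replacing $A_i$ by $s_2D$ gives another shortest path with the same ends. Our
choice of path therefore forces $f_z(s_2D)\ge f_z(D)$, and
Lemma~\ref{lem:rhombus} gives~\eqref{eq:convex}.
\end{proof}

\begin{lem}\label{lem:point}
The set $U$ contains $[o]$ and a point of $\partial_\infty\ch$.
\end{lem}

\begin{proof}
Let $\epsilon=\tau/\phi$. Then $\ip{v_1}{\epsilon v_3}=-\phi$, so $D$ acts in
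the usual way on the real plane spanned by $v_1$ and $\epsilon v_3$. The orbit
of $v_1$ consists of the ten roots $\pm(kv_1+l\epsilon v_3)$, where
$$
(k,l)=(1,0),\ (\phi,1),\ (\phi,\phi),\ (1,\phi),\ (0,1).
$$
In every case $|k-l|\le1$.

Take $z=o+cv_1$, with $2|c|^2\le\kappa$ and $\re\bigl(c(1+\epsilon)\bigr)=0$.
Then $\ip zo=-\kappa$. For $h\in D$, we have
$$
\re\ip{z}{hs_2o}=-\kappa-1+\re\bigl(c\ip{h^{-1}v_1}{v_2}\bigr)
=-\kappa-1\pm(k-l)\re c<-\kappa,
$$
because $|c|<1$. So $[z]\in U$. The choice $c=0$ gives $o$, and the choice
$2|c|^2=\kappa$ gives a null vector.
\end{proof}

\begin{thm}\label{thm:discrete}
\begin{enumerate}
\item The group $\Gamma$ is discrete, and has the presentation
$$
\langle\, x,y\mid x^3,\ y^3,\ (xy)^5\,\rangle .
$$
\item Its fixed points in $\ch$ are isolated.
\item The set $\Omega_\Gamma$ is non-empty, and $\Gamma$ acts freely on it.
\end{enumerate}
\end{thm}

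\begin{proof}
Let $g\in W\setminus D$. If $[z]$ and $[gz]$ were both in $U$,
Proposition~\ref{prop:min} would give
$$
f_z(D)=f_{gz}(gD)>f_{gz}(D)=f_z(g^{-1}D)>f_z(D).
$$
Hence $gU\cap U=\emptyset$.

(1) The set $U$ is a neighborhood of $[o]$, and the finite group $D$ acts
faithfully on $\ch$. So $W\to PU(2,1)$ is injective with discrete image. The
presentation is the standard one for the even subgroup of $W$.

(2) By discreteness, an element of $\Gamma$ that fixes a point of $\ch$ has
finite order. In a Fuchsian triangle group, every element of finite order is
conjugate to a power of $x$, $y$ or $xy$ (see~\cite{B}). By (1) the same holds
in $\Gamma$, and Lemma~\ref{lem:basic}(1) applies.

(3) The open set $V=U\cap\partial_\infty\ch$ is non-empty by
Lemma~\ref{lem:point}. Its translates $gV$, for $gD\in W/D$, are pairwise
disjoint and have finite stabilizers. So $\Gamma$ acts properly on their union,
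and $\Omega_\Gamma\ne\emptyset$. The stabilizer of a point of $\Omega_\Gamma$ is
finite. It is trivial because, as in (2), non-trivial elements of finite order
fix no boundary point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:labels}, both images are conjugate to $\Gamma$.
Theorem~\ref{thm:discrete} gives the geometric assertions, and
Theorem~\ref{thm:onto} with Lemma~\ref{lem:basic}(2) gives the boundary
holonomy. The presentations in section~\ref{sec:census} show that
$H_1(M_9)=\Z\oplus\Z/2$ and $H_1(M_{15})=\Z$. So
$\Gamma\backslash\Omega_\Gamma$ is homeomorphic to at most one of the two
manifolds, and at least one of the representations of Theorem~\ref{thm:onto} is
not a uniformization.
\end{proof}

\begin{rmk}\label{rmk:n}
The same argument shows that the $(3,3,n)$ triangle group with
$|\tau|=2\cos(\pi/n)$, $n\ge4$, is discrete and faithful whenever
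$|\theta|\ge2$. This is the condition that $s_2s_3s_1s_3$ is not elliptic, so
we recover the discreteness statement of~\cite{PWX}. Only the two inequalities
need another look.

In Lemma~\ref{lem:rhombus}, the term $6(N-R)$ becomes $(2+|\theta|^2)N-6R$. This
is non-negative, since $2R\le|\theta|N$ and $2+|\theta|^2\ge3|\theta|$.

In Lemma~\ref{lem:far}, we need $\ip pp=8-\|hv_2-v_2\|^2\le0$. Put
$\epsilon=\tau/|\tau|$. If $h$ is the reflection in a non-simple root
$kv_1+l\epsilon v_3$, then $k^2+l^2-|\tau|kl=1$ and $kl\ge|\tau|$, so
$$
\|hv_2-v_2\|^2=2|k+l\epsilon|^2=2+2kl\,(|\theta|^2-1)/|\tau|\ge8 .
$$
If $h=(s_1s_3)^j$ with $2\le j\le n-2$, then
$$
\|hv_2-v_2\|^2=\frac{\sin^2(j\pi/n)}{\sin^2(\pi/n)}\,\|v_1-v_3\|^2
\ge|\tau|^2\bigl(7-|\tau|^2\bigr)\ge10 .
$$
\end{rmk}

\end{document}
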